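# The Liu–Xu formula for n-point functions by a degree count in the Toda equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Liu and Xu's recursive formula for the $n$-point functions of $\psi$-classes on $\overline{\mathcal M}_{g,n}$, without using the Witten–Kontsevich theorem. The ELSV formula turns the lowest Toda equation for Hurwitz numbers into an identity between polynomials. The terms of highest degree cancel, and the terms of the next degree are the Liu–Xu recursion. We include a proof of the Toda equation by a determinant identity. Witten's KdV equation is a corollary.

## 1. Introduction

### The theorem

Let $n\ge1$, $[n]=\{1,\dots,n\}$, $x=(x_1,\dots,x_n)$ and $X=x_1+\dots+x_n$. For $I\subset[n]$ write $x_I=(x_i)_{i\in I}$ and $X_I=\sum_{i\in I}x_i$. All decompositions of $[n]$ below are ordered and have nonempty parts.

For $2g-2+n>0$ put
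$$
F_g(x)=\int_{\overline{\mathcal M}_{g,n}}\frac{1}{\prod_i(1-x_i\psi_i)}
=\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n}.
$$
As usual, set $F_0(x_1)=x_1^{-2}$, $F_0(x_1,x_2)=(x_1+x_2)^{-1}$ and $F_{-1}=0$. Then $F_g$ is homogeneous of degree $3g-3+n$. The normalized $n$-point function is
$$
G(x)=\exp\Big(-\frac1{24}\sum_i x_i^3\Big)\sum_{g\ge0}F_g(x),
$$
and $G_g$ denotes its component of degree $3g-3+n$. Define
$$
\Delta=\frac{X^3-\sum_i x_i^3}{3},\qquad
P_r=\frac1{2X}\sum_{I\sqcup J=[n]}\ \sum_{r_1+r_2=r}X_I^2X_J^2\,G_{r_1}(x_I)\,G_{r_2}(x_J).
$$

**Theorem** (Liu–Xu [LX1, Theorem 1.2]). *For $n\ge2$, with $(-1)!!=0!!=1$,*
$$
G(x_1,\dots,x_n)=\sum_{r,s\ge0}\frac{(2r+n-3)!!}{4^s\,(2r+2s+n-1)!!}\,P_r\,\Delta^s .
$$
*Each $P_r$ is a homogeneous symmetric polynomial, except for $P_0(x_1,x_2)=1/X$.*

The formula is the solution of the following recursion, which we prove for all $g\ge0$ and $n\ge1$:
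$$
(2g+n-1)\,XF_g(x)=\frac{X^4}{12}F_{g-1}(x)+\frac12\sum_{\substack{I\sqcup J=[n]\\ g_1+g_2=g}}X_I^2X_J^2\,F_{g_1}(x_I)F_{g_2}(x_J).
\tag{R}
$$

### Earlier proofs

The original proof [LX1] assumes the Witten–Kontsevich theorem [W, Ko]. It verifies, by a long computation, that the solution of (R) satisfies Witten's form of the KdV hierarchy.

Liu and Xu later observed [LX2, §2] that, by the string and dilaton equations, (R) is just the once-integrated KdV equation. That derivation takes a few lines, but it quotes a statement equivalent to (R). A complete proof must therefore be compared with the proofs of the KdV equation. The shortest ones I know are the following.

- Kazarian and Lando [KL] start from the ELSV formula and the KP equation for Hurwitz numbers, which comes from the Sato Grassmannian. They subtract the unstable terms, invert the ELSV formula by an infinite triangular change of variables, and transport the KP equation through this change. Kazarian [Ka] gives a variant that transports the whole hierarchy.
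- The papers [CLL, KiL, MZ] combine ELSV with the cut-and-join equation, using a change of variables, asymptotic analysis or a Laplace transform. They obtain the Virasoro constraints, from which KdV has still to be deduced.
- Yang [Y] obtains a variant of (R) from the Volterra lattice equation for the GUE. He uses Okounkov's asymptotic formula for numbers of maps, which rests on Kontsevich's ribbon graph identity, followed by an expansion with Bernoulli numbers and a limit.
- Blot, Lewański and Shadrin [BLS] give a very short deduction of KdV from the master relation of [BSS]. This is a family of tautological relations, proved by localization, involving double ramification cycles and sums over stable trees.

I take [KL] followed by [LX2] as the simplest previous proof of the Theorem.

### What is new

The new observation, proved in Section 4, is that **(R) is one homogeneous component of the lowest Toda equation, once the Hurwitz numbers are written by the ELSV formula.**

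The geometric input is the same as in [KL] and [LX2] together: ELSV, string and dilaton. The inversion of ELSV, the change of variables and the subtraction of unstable terms all disappear, and a single degree count replaces them. The Sato Grassmannian is replaced by the Desnanot–Jacobi identity. No asymptotic analysis is needed, and no result of [LX1] or [LX2] is quoted.

The ingredients have the following history. The Toda equation for Hurwitz numbers was conjectured in a special case by Pandharipande [P] and proved by Okounkov [O]. Okounkov asked there (§1.3) whether KdV could be recovered by transferring it to Hodge integrals, and [KL] achieved this with the KP equation in its place. The expectation that a lattice equation degenerates to KdV goes back to matrix models; it also underlies [Y] and the derivation of Painlevé I in [MSW, §6.1]. Reading off terms of extreme degree in the ELSV polynomials is the idea of [GJV] and [CLL], where it is applied to the cut-and-join equation.

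## 2. The facts we quote

Besides the Cauchy–Binet and Desnanot–Jacobi identities, we use (A), (B) and (C) below. Only (A) goes beyond textbook material. It identifies Hurwitz numbers with Hodge integrals, one pair $(g,n)$ at a time, and asserts no recursion.

For $2g-2+n>0$ put
$$
V_g(x)=\int_{\overline{\mathcal M}_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_i(1-x_i\psi_i)},
$$
where the $\lambda_j$ are the Chern classes of the Hodge bundle. For $(g,n)=(0,1)$ and $(0,2)$ put $V_0=F_0$.

For a permutation $\sigma$ with cycle lengths $\mu_1,\dots,\mu_n$, let $p(\sigma)=p_{\mu_1}\cdots p_{\mu_n}$. In the ring $\mathbb Q[p_1,p_2,\dots][[\beta,q]]$ define
$$
Z(q)=\sum_{d,m\ge0}\frac{q^d\beta^m}{d!\,m!}\sum_{\substack{\sigma_1,\dots,\sigma_m\in S_d\\ \text{transpositions}}}p(\sigma_1\cdots\sigma_m),
\qquad H(q)=\log Z(q).
$$
Thus $H$ is the usual generating series of connected single Hurwitz numbers, with $q$ recording the degree.

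**(A) The ELSV formula** [ELSV, GV]. Abbreviate $y_k=\frac{k^k}{k!}\beta^{k+1}q^kp_k$ and $y_\mu=y_{\mu_1}\cdots y_{\mu_n}$. Then
$$
H=\sum_{g\ge0,\ n\ge1}\frac{\beta^{2g-2}}{n!}\sum_{\mu\in\mathbb Z_{>0}^n}V_g(\mu)\,y_\mu .
\tag{1}
$$
The two unstable terms are Hurwitz's classical evaluations. See [KL, §§2.1–2.2] for the formula in this normalization.

**(B) String and dilaton** [W]. Let $2g-2+n>0$, and let $\pi:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$ forget a point labelled $0$. Write $\Psi=\prod_{i=1}^n(1-x_i\psi_i)^{-1}$ on either space. Then
$$
\pi^*\lambda_j=\lambda_j,\qquad \pi_*\Psi=X\,\Psi,\qquad \pi_*(\psi_0\Psi)=(2g-2+n)\,\Psi .
$$

**(C) Schur functions** [M, I.3 and I.7]. Let $\nu$ be a partition of $d$, with Schur function $s_\nu$ and irreducible character $\chi^\nu$ of degree $\dim\nu$.

- Frobenius's formula is $p(\sigma)=\sum_{\nu\vdash d}\chi^\nu(\sigma)s_\nu$.
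- The sum of all transpositions acts in the representation $\nu$ by the scalar $c(\nu)=\sum_a\sum_{b=1}^{\nu_a}(b-a)$.
- Define $h_k$ by $\sum_k h_kz^k=\exp\sum_{k\ge1}p_kz^k/k$, and put $u_k=q^k/k!$. Both are zero for $k<0$. If $\nu$ has at most $N$ parts, the Jacobi–Trudi formula and its specialization at $p=(q,0,0,\dots)$ read
$$
s_\nu=\det(h_{\nu_a-a+b})_{a,b=1}^N,\qquad
\frac{\dim\nu}{|\nu|!}\,q^{|\nu|}=\det(u_{\nu_a-a+b})_{a,b=1}^N .
$$

## 3. The Toda equation

Write $\partial=\partial/\partial p_1$ and $\partial_q=\partial/\partial q$. The following lemma is due to Okounkov [O]. We prove it by Darboux's classical method of solving the Toda equation with determinants.

**Lemma.**
$$
\partial\,\partial_qH=\exp\big(H(e^{\beta}q)-2H(q)+H(e^{-\beta}q)\big).
\tag{2}
$$

*Proof.* The first two facts in (C) give
$$
Z(q)=\sum_\nu e^{\beta c(\nu)}\,s_\nu\,\frac{\dim\nu}{|\nu|!}\,q^{|\nu|}.
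$$
Put
$$
f=\sum_{k\ge0}e^{\beta\binom k2}h_ku_k,\qquad D_N=\det\big(\partial^i\partial_q^jf\big)_{0\le i,j<N}.
$$
Since $\partial h_k=h_{k-1}$ and $\partial_qu_k=u_{k-1}$, the $(i,j)$ entry is $\sum_k e^{\beta\binom k2}h_{k-i}u_{k-j}$. This sum is finite modulo any power of $q$, so Cauchy–Binet gives
$$
D_N=\sum_{k_1>\dots>k_N\ge0}e^{\beta\sum_a\binom{k_a}2}\det(h_{k_a-i})\,\det(u_{k_a-j}).
$$
Write $k_a=\nu_a+N-a$, so that $\nu$ runs over the partitions with at most $N$ parts. After reversing the columns of both, the two determinants are those in (C). Moreover,
$$
\sum_a\binom{k_a}2=\sum_a\bigg[\binom{N-a}2+\sum_{b=1}^{\nu_a}(N-1+b-a)\bigg]=\binom N3+(N-1)|\nu|+c(\nu).
$$
Every partition of size at most $N$ has at most $N$ parts. Hence
$$
D_N\equiv e^{\beta\binom N3}\,Z\big(e^{(N-1)\beta}q\big)\pmod{q^{N+1}}.
\tag{3}
$$

Let $N\ge2$. In the matrix of $D_{N+1}$, delete one of the last two rows and one of the last two columns. The four resulting minors are $D_N$, $\partial D_N$, $\partial_qD_N$ and $\partial\partial_qD_N$. Indeed, $\partial$ sends each row to the next, so only the last row contributes when $D_N$ is differentiated; the same holds for $\partial_q$ and columns. The Desnanot–Jacobi identity therefore reads
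$$
D_N\cdot\partial\partial_qD_N-\partial D_N\cdot\partial_qD_N=D_{N+1}D_{N-1}.
$$

Insert (3), put $Q=e^{(N-1)\beta}q$, and work modulo $q^N$. By the chain rule, the left side is
$$
e^{\beta\left(2\binom N3+N-1\right)}\,Z(Q)^2\,(\partial\partial_qH)(Q).
$$
Since $\binom{N+1}3+\binom{N-1}3=2\binom N3+N-1$, the right side is
$$
e^{\beta\left(2\binom N3+N-1\right)}\,Z(e^\beta Q)\,Z(e^{-\beta}Q).
$$
Thus (2), written in the variable $Q$, holds modulo $Q^N$. As $N$ is arbitrary, (2) follows. ∎

## 4. Proof of the recursion

### The Toda equation as a polynomial identity

We substitute (1) into (2). Write $|\mu|=\sum_i\mu_i$. Since $\partial y_1=\beta^2q$ and $y_\mu$ has degree $|\mu|$ in $q$,
$$
\partial\partial_qH=\sum_{g,n\ge0}\frac{\beta^{2g}}{n!}\sum_{\mu\in\mathbb Z_{>0}^n}(1+|\mu|)\,V_g(1,\mu)\,y_\mu .
$$
The second difference in (2) multiplies $y_\mu$ by $e^{\beta|\mu|}-2+e^{-\beta|\mu|}$. Hence
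$$
H(e^{\beta}q)-2H(q)+H(e^{-\beta}q)=\sum_{g\ge0,\ n\ge1}\frac{\beta^{2g}}{n!}\sum_{\mu\in\mathbb Z_{>0}^n}B_g(\mu)\,y_\mu,
$$
where
$$
B_g(x)=\sum_{j=0}^g\frac{2X^{2j+2}}{(2j+2)!}\,V_{g-j}(x)=X^2V_g+\frac{X^4}{12}V_{g-1}+\cdots .
$$

So both sides of (2) are power series in the independent variables $\beta,y_1,y_2,\dots$. For $n\ge1$, apply $\partial^n/\partial y_{x_1}\cdots\partial y_{x_n}$ at $y=0$ and take the coefficient of $\beta^{2g}$. This gives, for all positive integers $x_1,\dots,x_n$,
$$
\boxed{\ (1+X)\,V_g(1,x)=\sum_{k=1}^n\frac1{k!}\sum_{\substack{I_1\sqcup\dots\sqcup I_k=[n]\\ g_1+\dots+g_k=g}}B_{g_1}(x_{I_1})\cdots B_{g_k}(x_{I_k}).\ }
\tag{4}
$$
Both sides are polynomials. This includes the unstable terms, because
$$
x_1^2V_0(x_1)=1,\qquad (x_1+x_2)^2V_0(x_1,x_2)=x_1+x_2,\qquad (1+x_1)V_0(1,x_1)=1.
$$
Therefore (4) is an identity in $\mathbb Q[x_1,\dots,x_n]$.

### The degree count

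For $(g,n)=(0,1)$ and $(0,2)$, the recursion (R) reads $0=0$ and $1=1$. So assume $2g-2+n>0$ and put $\delta=3g-3+n$. Let $O(m)$ denote any polynomial in $x$ of total degree at most $m$ (zero if $m<0$).

The class $\lambda_j$ contributes to $V_g$ in degree $\delta-j$, so
$$
V_g=F_g+O(\delta-1).
$$

*Left side of (4).* In $V_g(1,x)$, expand $(1-\psi_0)^{-1}=1+\psi_0+\psi_0^2+\cdots$. By (B), the first two terms contribute $XV_g(x)$ and $(2g-2+n)V_g(x)$. The others contribute $O(\delta-1)$, since $\dim\overline{\mathcal M}_{g,n+1}=\delta+1$. Multiplying by $1+X$, we find that the left side is
$$
X^2V_g+(2g+n-1)\,XF_g+O(\delta).
\tag{5}
$$

*Right side of (4).* The $j$-th term of $B_g$ has degree at most $\delta+2-j$. So the term $k=1$ is
$$
B_g=X^2V_g+\frac{X^4}{12}F_{g-1}+O(\delta).
$$
Likewise, every factor $B_h(x_I)$, stable or not, has degree at most $3h-1+|I|$, and its component of that degree is $X_I^2F_h(x_I)$. A product of $k$ factors thus has degree at most $3g+n-k=\delta+3-k$. In particular, the terms with $k\ge3$ are $O(\delta)$, and the right side is
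$$
X^2V_g+\frac{X^4}{12}F_{g-1}+\frac12\sum_{\substack{I\sqcup J=[n]\\ g_1+g_2=g}}X_I^2X_J^2\,F_{g_1}(x_I)F_{g_2}(x_J)+O(\delta).
\tag{6}
$$

Equate (5) and (6), and cancel $X^2V_g$. The component of degree $\delta+1$ of what remains is (R). ∎

**Example.** Take $g=n=1$. The known values are $V_1(x)=(x-1)/24$ and $V_1(1,x)=x^2/24$. Identity (4) reads
$$
\frac{(1+x)\,x^2}{24}=\frac{x^2(x-1)}{24}+\frac{x^2}{12}.
$$
The recursion (R) reads $2xF_1(x)=x^2/12$, that is, $\langle\tau_1\rangle_1=1/24$.

## 5. Proof of the Theorem

It remains to solve (R). This is the elementary computation of [LX2, Proposition 2.3], run backwards.

Put $\mathsf F=\sum_g\varepsilon^gF_g$, $\mathsf G=\sum_g\varepsilon^gG_g$ and $E(x)=\exp\big(\varepsilon\sum_ix_i^3/24\big)$. Then $\mathsf F=E\,\mathsf G$, and $E(x_I)E(x_J)=E(x)$ whenever $I\sqcup J=[n]$. Multiplying (R) by $\varepsilon^g/X$ and summing over $g$ gives
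$$
(2\varepsilon\partial_\varepsilon+n-1)(E\,\mathsf G)=\frac{\varepsilon X^3}{12}\,E\,\mathsf G+E\sum_{r\ge0}\varepsilon^rP_r .
$$
Now $2\varepsilon\partial_\varepsilon E=\frac{\varepsilon}{12}\big(\sum_ix_i^3\big)E$ and $X^3-\sum_ix_i^3=3\Delta$. Cancelling $E$ and taking the coefficient of $\varepsilon^g$, we get
$$
(2g+n-1)\,G_g=P_g+\frac\Delta4\,G_{g-1},\qquad G_{-1}=0.
\tag{7}
$$

Let $n\ge2$ and put $a_g=(2g+n-1)!!\,G_g$. Multiplying (7) by $(2g+n-3)!!$ gives
$$
a_g=(2g+n-3)!!\,P_g+\frac\Delta4\,a_{g-1},
\qquad\text{hence}\qquad
a_g=\sum_{r+s=g}(2r+n-3)!!\,P_r\Big(\frac\Delta4\Big)^s .
$$
Dividing by $(2g+n-1)!!$ and summing over $g$ yields the formula of the Theorem.

Each $P_r$ is symmetric and homogeneous by definition. For $n\ge3$ all the $G_g$ are polynomials, so (7) shows that $P_r$ is a polynomial. For $n=1$, (7) says $2g\,G_g=0$, so $G(x_1)=x_1^{-2}$. For $n=2$ it follows that $P_0=1/X$ and $P_r=0$ for $r>0$. ∎

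## 6. The KdV equation

The proof did not use the Witten–Kontsevich theorem, so it also proves Witten's KdV equation. Let
$$
\mathcal F(t)=\sum_{g,n}\frac1{n!}\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}.
$$

**Corollary.**
$$
\frac{\partial^2\mathcal F}{\partial t_0\partial t_1}=\frac12\Big(\frac{\partial^2\mathcal F}{\partial t_0^2}\Big)^2+\frac1{12}\frac{\partial^4\mathcal F}{\partial t_0^4}.
$$
*Consequently $U=\partial^2\mathcal F/\partial t_0^2$ satisfies $U_{t_1}=UU_{t_0}+\frac1{12}U_{t_0t_0t_0}$.*

*Proof.* The constant terms vanish for dimension reasons. For $n\ge1$, use (B) and $\langle\tau_0^3\rangle_0=1$. They show that the coefficients of $\prod_i x_i^{d_i}$ in $X^2F_g$, $X^4F_g$ and $(2g+n-1)XF_g$ are, respectively,
$$
\Big\langle\tau_0^2\prod_i\tau_{d_i}\Big\rangle_g,\qquad
\Big\langle\tau_0^4\prod_i\tau_{d_i}\Big\rangle_g,\qquad
\Big\langle\tau_0\tau_1\prod_i\tau_{d_i}\Big\rangle_g .
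$$
So (R), summed over $g$, says that the two sides have the same derivatives $\partial^n/\partial t_{d_1}\cdots\partial t_{d_n}$ at $t=0$. ∎
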